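\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ty}{{\tilde y}}
\newcommand{\tz}{{\tilde z}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\pf}{\par\vspace{2mm}\noindent(Proof)\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Global Soliton Solutions of Anti-Self-Dual\\[3mm]
Yang-Mills Equations at Finite Noncommutativity}

\vskip 1cm
{\large\bf Abstract}
\end{center}

We construct multi-soliton solutions of the Moyal-deformed anti-self-dual Yang-Mills equations that are bounded and real-analytic on all of $\R^4$, for every real value of the noncommutative parameter. No star-inverse is assumed to exist. In split signature the gauge group can be $U(N)$, and the solutions include the unitary quasi-Wronskian $n$-solitons, multiple-pole solutions and resonant webs of walls. In Euclidean signature Yang's matrix can be Hermitian. Each solution is a H\"older continuous function on a Grassmannian, evaluated along a linear flow. This yields exponential convergence to a web of walls dual to a polytope, with explicit profiles and phase shifts. We also show that the known Euclidean $GL(2)$ two-soliton is not a bounded smooth solution for any value of the parameter.

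\section{Introduction}

Many integrable equations keep their solution-generating methods when the product of fields is replaced by the Moyal star-product with parameter $\vartheta^{\mu\nu}$. For the anti-self-dual Yang-Mills (ASDYM) equations, Gilson, Hamanaka, Huang and Nimmo \cite{GHHN} extended the Darboux transformation of \cite{NGO} to noncommutative (NC) spaces. They wrote $n$-soliton solutions as quasideterminants of Wronski matrices, and argued that these describe $n$ intersecting walls with commutative asymptotics. They also asked whether resonances occur, and whether a Grassmannian description like that of KP solitons \cite{Kodama} is possible.

The commutative theory has since advanced considerably. Wall profiles, phase shifts and unitary reductions were obtained in \cite{HH1,HH2,HHK}, and multiple-pole and V-shaped solutions in \cite{LHHZ}. Wronskian and Grammian solutions were compared in \cite{Huang,Li1}. Recently McLoughlin \cite{McL} constructed wall junctions, and Li \cite{Li2} attached ASDYM $\tau$-functions to arbitrary points of a Grassmannian.

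On NC spaces a more basic problem has remained. A quasideterminant contains star-inverses of sums of noncommuting, unbounded exponentials, and in \cite{GHHN} their existence is a standing assumption. They can be expanded in $\vartheta$, but the series need not converge even for one wall (see section 5.1). The star-product is also nonlocal, so a term that is small at a point cannot simply be dropped inside an inverse. The closest results at finite $\vartheta$ that we know concern the $(2+1)$-dimensional Ward model. Lechtenfeld and Popov \cite{LP} constructed multi-lump solutions as operators. Bieling \cite{Bieling} wrote an operator formula for two $U(2)$ waves, and in its large-time limit found a split energy profile and a $\vartheta$-independent phase shift. To our knowledge, it has not been shown that interacting NC ASDYM walls exist as smooth functions.

In this paper we prove existence and determine the asymptotics, with no restriction on the size or rank of $\vartheta$. The results are the following.
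\begin{itemize}
\item A point $W$ of a Grassmannian and a linear function $K(x)$ with commuting matrix coefficients determine a unique bounded analytic star-projector $\Pi_W$ (Theorem 4.2).
\item Yang's matrix is an affine function of $\Pi_W$ (Theorem 4.5). This gives global solutions in both signatures, including the $U(N)$ quasi-Wronskian solutions for all $N$ and $n$ (Theorem 4.6).
\item $\Pi_W(x)=\mathcal F_\vartheta(e^{K(x)}W)$ with $\mathcal F_\vartheta$ H\"older continuous (Theorem 4.3). The asymptotics, including resonances, therefore follow from the Pl\"ucker coordinates of $W$, with exponential error bounds (Theorems 5.2 and 5.3). This answers the two questions of \cite{GHHN} on NC spaces.
\end{itemize}

The main idea is that a translation of $\R^4$ moves the range of $e^K\star W$ by a \emph{constant} matrix. The orthogonal projection onto that range is then analytic under translations, and a theorem of Cordes makes it a function. The algebra leading from the projector to the gauge field is a form of the dressing method \cite{Ward,LP}, written with Liv\v sic's characteristic function \cite{Brodskii}; compare also \cite{Li2}. Reading wall patterns from dominant Pl\"ucker coordinates is familiar from \cite{Kodama,EINOS}.

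Section 2 fixes the equations, and section 3 collects the analytic tools. Section 4 constructs the projectors and the solutions. Section 5 treats walls, resonances and phase shifts. Section 6 discusses the scope of the results.

\section{ASDYM Equations at Finite Noncommutativity}

Let $x^\mu$ be real coordinates on $\R^4$ and let $\vartheta$ be any real antisymmetric matrix. The star-product has the expansion
\begin{equation}\label{moyal}
f\star g\sim\exp\Big(\frac i2\vartheta^{\mu\nu}\partial^{(1)}_\mu\partial^{(2)}_\nu\Big)f(x_1)g(x_2)\Big|_{x_1=x_2=x}.
\end{equation}
Its exact definition is recalled in section 3. We write the metric as $ds^2=2(dy\,d\ty+dz\,d\tz)$ and treat two real slices together:
\begin{itemize}
\item[(E)] Euclidean: $y=(x^1+ix^2)/\sqrt2$, $z=(x^3+ix^4)/\sqrt2$, $\ty=\bar y$, $\tz=\bar z$;
\item[(U)] ultrahyperbolic, or split: $(y,z,\ty,\tz)=(x^1,x^2,x^3,x^4)$.
\end{itemize}
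The NC ASDYM equations are $F_{yz}=F_{\ty\tz}=F_{y\ty}+F_{z\tz}=0$, where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]_\star$.

Suppose that $N\times N$ matrices $J$ and $\Phi$ satisfy
\begin{equation}\label{JPhi}
\partial_yJ\star J^{-1}=\partial_\tz\Phi,\qquad \partial_zJ\star J^{-1}=-\partial_\ty\Phi .
\end{equation}
Then $J$ solves Yang's equation $\partial_\ty(\partial_yJ\star J^{-1})+\partial_\tz(\partial_zJ\star J^{-1})=0$, and
\begin{equation}\label{gauge}
A_y=-\partial_\tz\Phi,\qquad A_z=\partial_\ty\Phi,\qquad A_\ty=A_\tz=0
\end{equation}
solves the ASDYM equations. In this gauge the action density (the energy density of \cite{GHHN}) is
\begin{equation}\label{density}
\mathcal L:=\Tr F_{\mu\nu}\star F^{\mu\nu}
=2\Tr\big(\Phi_{\ty\ty}\star\Phi_{\tz\tz}+\Phi_{\tz\tz}\star\Phi_{\ty\ty}-2\Phi_{\ty\tz}\star\Phi_{\ty\tz}\big),
\end{equation}
where subscripts on $\Phi$ denote derivatives.

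\section{Review of Star-Products of Bounded Functions}

Let $\B$ be the space of smooth functions on $\R^4$ for which all norms $|a|_m=\max_{|\alpha|\le m}\sup|\partial^\alpha a|$ are finite. We use the same symbols for spaces of vector- or matrix-valued functions. For $a\in\B$ and a Schwartz function $f$, put
\begin{equation}\label{La}
L_af(x)=(a\star f)(x)=(2\pi)^{-4}\int a(x-\tfrac12\vartheta p)\,\hat f(p)\,e^{ip\cdot x}\,dp .
\end{equation}
Thus $L_a$ is the pseudodifferential operator with symbol $a(x-\frac12\vartheta p)$. The calculus of symbols with bounded derivatives gives the following facts. The constants in Propositions 3.1 and 3.2 are locally uniform in $\vartheta$.

\head{Proposition 3.1 \cite{Rieffel,Hormander,Zworski}}
The rule $L_{a\star b}=L_aL_b$ defines an associative, translation-invariant product on $\B$, for which the $\partial_\mu$ are derivations.

(i) The map $a\mapsto L_a$ is injective, $L_a^\dagger=L_{a^\dagger}$, and $\|L_a\|_{L^2\to L^2}\le C|a|_{m_0}$ for some $m_0$.

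(ii) For every $m$ there is $m'$ with $|a\star b|_m\le C|a|_{m'}|b|_{m'}$. On bounded subsets of $\B$ the product is also continuous for locally uniform convergence.

(iii) For the parameter $t\vartheta$, the series \eqref{moyal} is an asymptotic expansion in $\B$ as $t\to0$, uniformly on bounded subsets.

\vspace{2mm}
Write $\tau_vf(x)=f(x+v)$ and $r_pf=f\star e^{ip\cdot x}=e^{ip\cdot x}f(x-\frac12\vartheta p)$. Both operators are unitary on $L^2$.

\head{Proposition 3.2 \cite{Cordes,MM}}
Let $\mathsf P$ be a bounded operator on $L^2$ that commutes with all $r_p$, and suppose that $v\mapsto\tau_v\mathsf P\tau_{-v}$ is smooth in norm. Then $\mathsf P=L_a$ with $a\in\B$. Moreover, for some $m_1$ and all $a\in\B$,
\begin{equation}\label{cordes}
\sup|a|\le C\max_{|\alpha|\le m_1}\|L_{\partial^\alpha a}\|.
\end{equation}

Cordes' theorem says that an operator that is smooth under conjugation by translations and modulations has a symbol $b(x,p)$ with bounded derivatives. It applies here because multiplication by $e^{ip\cdot x}$ equals $r_p\tau_{\vartheta p/2}$. Commutation with $r_p$ then gives $b(x,p)=b(x-\frac12\vartheta p,0)$. For \eqref{cordes} see also \cite[section 8.1]{Zworski}.

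Unbounded exponentials will act on a space of test functions. Let $\T$ consist of the entire functions $f$ on $\C^4$ with $\sup_{|\im x|\le s}e^{s|\re x|}|f(x)|<\infty$ for every $s$. It is dense in $L^2$ and invariant under the Fourier transform, and \eqref{La} shows that $\T\star\T\subset\T$. For $k\in\C^4$ and $f\in\T$, set
\begin{equation}\label{exp}
e^{k\cdot x}\star f=e^{k\cdot x}f(x-\tfrac i2\vartheta k),\qquad
f\star e^{k\cdot x}=e^{k\cdot x}f(x+\tfrac i2\vartheta k).
\end{equation}
Differentiation in $k$ extends this to polynomials times exponentials. The associativity and adjoint rules for products of these with elements of $\T$ hold for imaginary $k$. They are entire in $k$, so they hold for all $k$.

If $K(x)=K_\mu x^\mu$ has commuting matrix coefficients, then $\vartheta^{\mu\nu}K_\mu K_\nu=0$. Hence $e_\star^K=e^K$, and $e^K\star$ is a bijection of $\T$ with inverse $e^{-K}\star$.

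We also need to know that analytic factors make the star-product local up to exponentially small errors. Let $|h|_{m,R}$ be the norm $|h|_m$ taken only over the cube $[-R/2,R/2]^4$.

\head{Lemma 3.3}
Let $a,b$ be holomorphic and bounded on the tube $|\im x^\mu|<s$. Choose $t_0\in(0,1]$ with $t_0\max|\vartheta^{\mu\nu}|\le s$. Then for some $m$, all $h\in\B$ and all $R\ge1$,
\begin{equation}\label{local}
|(a\star h\star b)(0)|\le C\big(|h|_{m,R}+e^{-t_0R/4}|h|_m\big),
\end{equation}
where $C$ depends only on $s$, $\vartheta$ and the bounds for $a,b$.

\pf Take a smooth partition $1=\rho_-+\rho_0+\rho_+$ on $\R$, with $\rho_0$ supported in $[-\frac12,\frac12]$ and $\rho_\pm$ in $\pm[\frac14,\infty)$. Apply it to each $x^\mu/R$. The piece of $h$ supported in the cube is handled by Proposition 3.1(ii). Every other piece $h'$ is supported in a half-space $\nu\cdot x\ge R/4$, where $\pm\nu$ is a coordinate covector. By the second part of Proposition 3.1(ii), we may assume that $h'$ has compact support.

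For imaginary $t$, moving the plane wave $e^{t\nu\cdot x}$ out of the product gives
\[
(a\star h'\star b)(0)=\Big(a(\cdot+\tfrac i2t\vartheta\nu)\star(e^{-t\nu\cdot x}h')\star b(\cdot-\tfrac i2t\vartheta\nu)\Big)(0).
\]
The right side is holomorphic for $|\re t|<2t_0$, so the identity holds at $t=t_0$. There the outer factors are bounded in $\B$ by Cauchy's estimates, and $|e^{-t_0\nu\cdot x}h'|_m\le Ce^{-t_0R/4}|h|_m$. $\square$

\section{Grassmannian Solutions of the NC ASDYM equation}

\subsection{Star-Projectors}

Let $E$ be a Hermitian vector space of dimension $d$. Fix $K(x)=K_\mu x^\mu$ with commuting $K_\mu\in\mathrm{End}\,E$, not necessarily diagonalizable. For a subspace $W\subset E$, let $Q$ be the orthogonal projection onto $W$. We write $Q^\perp=1-Q$, and similarly for other projectors. Put
\begin{equation}\label{theta}
\theta=e^KQ+e^{-K^\dagger}Q^\perp .
\end{equation}
Our aim is to give a meaning to $\theta Q\star\theta^{-1}$. Define closed subspaces of $L^2\otimes E$ by
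\[
V_W=\overline{e^K\star(\T\otimes W)},\qquad V'_W=\overline{e^{-K^\dagger}\star(\T\otimes W^\perp)} .
\]
They are orthogonal, because the adjoint of $e^K\star$ on $\T$ is $e^{K^\dagger}\star$.

To compare these spaces we use an entire cut-off. Let $\gamma=\pi^{-2}e^{-x\cdot x}$ and $\chi_R(x)=\int_{[-R,R]^4}\gamma(x-v)\,dv$. For a constant $B\in\mathrm{End}\,E$, set
\[
G_R(B)=e^K\star(B\chi_R)\star e^{-K}\in\T,\qquad H_R=1-G_R(1).
\]

\head{Lemma 4.1}
There is $C_0>0$ such that the following hold for all $m$ and $R\ge1$.

(i) $|G_R(B)|_m\le C_me^{C_0R}\|B\|$.

(ii) $|H_R|_m\le C_m$ and $|H_R|_{m,R}\le C_me^{-R}$.

(iii) On $L^2$, the range of $G_R(QB)\star$ lies in $V_W$, and that of $G_R(BQ^\perp)^\dagger\star$ lies in $V'_W$.

\pf Let $G(B)=e^K\star(B\gamma)\star e^{-K}\in\T$. Since $e^{K(x)}=e^{K(x-v)}e^{K(v)}$,
\[
G_R(B)(x)=\int_{[-R,R]^4}G\big(e^{K(v)}Be^{-K(v)}\big)(x-v)\,dv .
\]
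This gives (i). By \eqref{exp}, $G(1)=\exp(i\vartheta^{\mu\nu}K_\mu\partial_\nu)\gamma$, which has integral $1$. So $H_R(x)$ is the integral of $G(1)(x-v)$ over $v\notin[-R,R]^4$. All derivatives of $G(1)$ decay faster than any exponential, and (ii) follows. For $f\in\T\otimes E$ we have
\begin{align*}
G_R(QB)\star f&=e^K\star Q\big(B\chi_R\star e^{-K}\star f\big),\\
G_R(BQ^\perp)^\dagger\star f&=e^{-K^\dagger}\star Q^\perp\big(B^\dagger\chi_R\star e^{K^\dagger}\star f\big).
\end{align*}
Both operators are bounded, so (iii) follows by density. $\square$

\head{Theorem 4.2}
For every real $\vartheta$ and every $W$ there is a unique $\Pi=\Pi_W\in\B$ such that
\begin{equation}\label{defPi}
\Pi\star(\theta\star f)=\theta Q\star f\qquad\text{for all }f\in\T\otimes E .
\end{equation}
The operator $L_\Pi$ is the orthogonal projection onto $V_W$, and $V_W^\perp=V'_W$. In particular $\Pi=\Pi^\dagger=\Pi\star\Pi$. The function $\Pi_W$ extends holomorphically to a tube whose width depends only on $K$, and it is bounded there uniformly in $W$ and locally uniformly in $\vartheta$. Moreover,
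\begin{align}
\Pi_W(x+v)&=\Pi_{e^{K(v)}W}(x),\label{cov}\\
\partial_\mu\Pi&=\Pi^\perp\star K_\mu\Pi+\Pi\star K_\mu^\dagger\Pi^\perp.\label{ric}
\end{align}

\pf Let $f\in L^2\otimes E$ be orthogonal to both $V_W$ and $V'_W$. By Lemma 4.1(iii),
\[
\langle f,G_R(1)\star f\rangle=\langle f,G_R(Q)\star f\rangle+\langle G_R(Q^\perp)^\dagger\star f,f\rangle=0 .
\]
As $R\to\infty$, $G_R(1)$ stays bounded in $\B$ and tends to $1$ pointwise. By \eqref{La} and Proposition 3.1(i), $L_{G_R(1)}\to1$ weakly. Hence $f=0$, and $V_W^\perp=V'_W$. Equation \eqref{defPi} says that $L_\Pi$ is the identity on $V_W$ and zero on $V'_W$. The only bounded operator with this property is the orthogonal projection $\mathsf P$ onto $V_W$. This proves uniqueness.

We now check the hypotheses of Proposition 3.2. Each $r_p$ preserves $\T$ and commutes with $e^K\star$. It therefore maps $V_W$ onto itself and commutes with $\mathsf P$. Next, $\tau_v(e^K\star f)=e^{K(v)}e^K\star\tau_vf$ gives
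\begin{equation}\label{move}
\tau_vV_W=e^{K(v)}V_W=V_{e^{K(v)}W},\qquad \tau_vV'_W=e^{-K(v)^\dagger}V'_W .
\end{equation}
It follows that
\begin{equation}\label{conj}
\tau_v\mathsf P\tau_{-v}=T(v)\mathsf PT(v)^{-1},\qquad
T(v)=e^{K_\mu v^\mu}\mathsf P+e^{-K^\dagger_\mu v^\mu}\mathsf P^\perp .
\end{equation}
The operator $T(v)$ is entire in $v$. We have $\|T(v)-1\|\le\frac12$ on a polydisc $|v^\mu|\le s_0$, with $s_0$ depending only on $K$. On this polydisc $T\mathsf PT^{-1}$ is holomorphic with norm at most $3$. Thus $\tau_v\mathsf P\tau_{-v}$ is smooth near $v=0$, and by the group law everywhere. Proposition 3.2 gives $\mathsf P=L_\Pi$ with $\Pi\in\B$.

Cauchy's estimates give $\|L_{\partial^\alpha\Pi}\|\le3\,\alpha!\,s_0^{-|\alpha|}$. With \eqref{cordes} we obtain $\sup|\partial^\alpha\Pi|\le C\alpha!\,(2/s_0)^{|\alpha|}$. This gives the bounded extension to $|\im x^\mu|<s_0/4$. Finally, \eqref{cov} follows from \eqref{move}, and \eqref{ric} is the derivative of \eqref{conj} at $v=0$. $\square$

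\vspace{3mm}
Define a function on the Grassmannian $\mathrm{Gr}(r,E)$ by $\mathcal F_\vartheta(W)=\Pi_W(0)$. By \eqref{cov},
\begin{equation}\label{flow}
\Pi_W(x)=\mathcal F_\vartheta\big(e^{K(x)}W\big).
\end{equation}
The flow on the right is the ordinary commutative one. Put $\dist(W_1,W_2)=\|Q_1-Q_2\|$.

\head{Theorem 4.3}
There is $\kappa=\kappa(K,\vartheta)>0$ such that, for all $W_1,W_2\in\mathrm{Gr}(r,E)$, all $\alpha$ and all $x$,
\begin{equation}\label{holder}
|\partial^\alpha\Pi_{W_1}(x)-\partial^\alpha\Pi_{W_2}(x)|\le C_\alpha\dist\big(e^{K(x)}W_1,e^{K(x)}W_2\big)^\kappa .
\end{equation}
An estimate of the same form holds for $\partial^\alpha\Pi\star B\,\partial^\beta\Pi$, for any constant matrix $B$.

\pf By \eqref{cov} we may take $x=0$. Write $\Pi_j=\Pi_{W_j}$ and $\varepsilon=\dist(W_1,W_2)$. By the uniform bounds we may assume that $\varepsilon$ is small. Since
\[
\Pi_1-\Pi_2=(\Pi_2^\perp\star\Pi_1)^\dagger-\Pi_1^\perp\star\Pi_2,
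\]
it suffices to estimate $\Pi_1^\perp\star\Pi_2$.

Insert $1=H_R+G_R(Q_1)+G_R(Q_1^\perp Q_2^\perp)+G_R(Q_1^\perp Q_2)$ between the two factors. Lemma 4.1(iii) gives $\Pi_1^\perp\star G_R(Q_1)=0$ and $G_R(Q_1^\perp Q_2^\perp)\star\Pi_2=0$. Therefore
\[
\Pi_1^\perp\star\Pi_2=\Pi_1^\perp\star G_R(Q_1^\perp Q_2)\star\Pi_2+\Pi_1^\perp\star H_R\star\Pi_2 .
\]
As $\|Q_1^\perp Q_2\|\le\varepsilon$, the first term is $O(\varepsilon e^{C_0R})$ in $\B$. By the Leibniz rule and Lemmas 3.3 and 4.1(ii), each derivative of the second term is $O(e^{-t_0R/4})$ at $x=0$. Choose $R$ so that $\varepsilon e^{C_0R}=e^{-t_0R/4}$. This proves \eqref{holder} with $\kappa=t_0/(t_0+4C_0)$.

The difference of the two products is a sum of two terms of the form in Lemma 3.3, with $h$ a derivative of $\Pi_1-\Pi_2$. The flow $e^{K(x)}$ expands distances by at most $Ce^{C|x|}$, so \eqref{holder} gives $|h|_{m,R}\le C\varepsilon^\kappa e^{CR}$. Balancing the two terms of \eqref{local} again proves the last claim, after decreasing $\kappa$. $\square$

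\vspace{3mm}
The next statement connects $\Pi_W$ with the formal theory.

\head{Proposition 4.4}
Let $\Pi_t$ be the projector for the parameter $t\vartheta$. As $t\to0$, it has the formal power series $\theta Q\star\theta^{-1}$ as its asymptotic expansion, locally uniformly with all derivatives.

\pf The matrix $\theta(x)$ is invertible at each point, since $e^{K(x)}W$ and $e^{-K(x)^\dagger}W^\perp$ are orthogonal complements. Put $g_t=\theta\star\gamma$, which is smooth in $t$ with values in $\B$. Then $\Pi_t\star g_t=g_tQ$, and $\Pi_t$ is bounded in $\B$ for $|t|\le1$. Let $b_j$ be the $j$-th bidifferential operator in \eqref{moyal}. Proposition 3.1(iii) gives
\[
\Pi_tg_0=g_tQ-\Pi_t(g_t-g_0)-\sum_{1\le j<k}t^jb_j(\Pi_t,g_t)+O(t^k).
\]
Since $g_0=\theta\gamma$ is pointwise invertible, an expansion of $\Pi_t$ modulo $O(t^{k-1})$ yields one modulo $O(t^k)$. By induction there is a full expansion. It solves $\Pi\star\theta\star\gamma=\theta Q\star\gamma$ as a formal series, so it equals $\theta Q\star\theta^{-1}$. $\square$

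\subsection{Yang's Matrix and Quasi-Wronskians}

Let $Z,M_1,M_2\in\mathrm{End}\,E$ commute, with $Z$ invertible, and let $W$ be a $Z$-invariant subspace. Put
\begin{equation}\label{data}
K=M_1(\tz+Zy)+M_2(Zz-\ty),\qquad
Z'=\begin{cases}Z^\dagger&\text{in case (U)},\\-(Z^\dagger)^{-1}&\text{in case (E)}.\end{cases}
\end{equation}
Choose constant maps $b:\C^N\to E$ and $c:E\to\C^N$ with $Z-Z'=bc$.

\head{Theorem 4.5}
For every real $\vartheta$, the matrices
\begin{equation}\label{sol}
J=1+c\,\Pi_WZ'^{-1}b,\qquad J^{-1}=1-cZ^{-1}\Pi_Wb,\qquad\Phi=c\,\Pi_Wb
\end{equation}
belong to $\B$, are real-analytic, and satisfy \eqref{JPhi}. Hence \eqref{gauge} is a global solution of the NC ASDYM equations. There are two real forms.

(i) In case (U), if $b=ic^\dagger$, then $J^\dagger=J^{-1}$ and $A_\mu^\dagger=-A_\mu$. The gauge group is $U(N)$.

(ii) In case (E), take $\C^N=E$, $c=(1+Z^\dagger Z)^{1/2}$ and $b=(Z^\dagger)^{-1}c$. Then $J=1-c\,\Pi_Wc$ is Hermitian.

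\pf Write $\mathsf R=(\zeta-Z)^{-1}$ and $\mathsf R'=(\zeta-Z')^{-1}$, and define
\[
\phi(\zeta)=1-c\,\Pi\mathsf R'b,\qquad\psi(\zeta)=1+c\,\mathsf R\Pi b .
\]
The matrices $Z,\mathsf R$ preserve $V_W$, and $Z',\mathsf R'$ preserve $V'_W$. Hence $\Pi\star Z\Pi=Z\Pi$ and $\Pi Z'\star\Pi=\Pi Z'$, and likewise for the resolvents. It follows that
\[
\Pi\mathsf R'(Z-Z')\star\mathsf R\Pi=\mathsf R\Pi-\Pi\mathsf R'=\mathsf R\Pi(Z-Z')\star\Pi\mathsf R' .
\]
Since $Z-Z'=bc$, these identities give $\phi\star\psi=\psi\star\phi=1$.

From \eqref{data} we have $\partial_yK=(\partial_\tz K)Z$ and $\partial_zK=-(\partial_\ty K)Z$. On either slice the function $K(x)^\dagger$ satisfies the same relations with $Z'$ in place of $Z$. Let $S=Z\Pi+Z'\Pi^\perp$, so that $\Pi\star S=Z\Pi$ and $\Pi^\perp\star S=Z'\Pi^\perp$. Then \eqref{ric} gives
\[
\partial_y\Pi=\partial_\tz\Pi\star S,\qquad\partial_z\Pi=-\partial_\ty\Pi\star S .
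\]
Also $S=Z'+bc\,\Pi$, so $(\zeta-S)\mathsf R'b=b\,\phi$. We obtain the linear system
\[
(\partial_y-\zeta\partial_\tz)\phi=\partial_\tz\Phi\star\phi,\qquad
(\partial_z+\zeta\partial_\ty)\phi=-\partial_\ty\Phi\star\phi .
\]
At $\zeta=0$ this is \eqref{JPhi}, with $J=\phi(0)$ and $J^{-1}=\psi(0)$. In (i) we have $\phi(\zeta)=\psi(\bar\zeta)^\dagger$ and $\Phi^\dagger=-\Phi$. Part (ii) follows by substitution. $\square$

\vspace{3mm}
Data of type (i) exist for every $N$, with any number of poles of any order. Take distinct $\lambda_1,\dots,\lambda_n$ in the upper half-plane and integers $m_s\ge1$. Let $E\subset L^2((0,\infty),\C^N)$ be spanned by the functions $\xi\,t^je^{i\lambda_st}$ with $\xi\in\C^N$ and $0\le j<m_s$. Let $Z=-i\,d/dt$, and let $c$ be evaluation at $t=0$. Integration by parts gives $Z-Z^\dagger=ic^\dagger c$.

If all $m_s=1$, then $E$ is a non-orthogonal direct sum of $n$ copies of $\C^N$. The data split as $W=\bigoplus W_s$ and $K=\bigoplus K_s$, with arbitrary subspaces $W_s\subset\C^N$. The matrices
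\begin{equation}\label{seeds}
\theta_s=e^{K_s}Q_s+e^{-K_s^\dagger}Q_s^\perp,\qquad\Lambda_s=\lambda_sQ_s+\bar\lambda_sQ_s^\perp
\end{equation}
are eigenfunction-eigenvalue pairs in the sense of \cite{GHHN}. Consider the Wronski system
\begin{equation}\label{wr}
\theta_s\Lambda_s^n+\sum_{k=0}^{n-1}a_k\star\theta_s\Lambda_s^k=0\qquad(s=1,\dots,n),
\end{equation}
understood as an identity of operators on $\T$. By the definition of a quasideterminant, its formal solution $a_0$ is the $n$-soliton of \cite[Theorem 4.3]{GHHN}:
\[
J_{[n+1]}=\begin{vmatrix}\theta_1&\cdots&\theta_n&1\\ \theta_1\Lambda_1&\cdots&\theta_n\Lambda_n&0\\ \vdots&&\vdots&\vdots\\ \theta_1\Lambda_1^n&\cdots&\theta_n\Lambda_n^n&\fbox{$0$}\end{vmatrix}_\star .
\]

\head{Theorem 4.6}
In case (U), for all $N$, $n$ and $\vartheta$, the system \eqref{wr} has exactly one solution $a_0,\dots,a_{n-1}\in\B$. It satisfies $a_0=\prod_s(-\bar\lambda_s)\,J$, where $J$ is the unitary matrix \eqref{sol}.

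\pf Let $V_s\subset L^2\otimes\C^N$ be the subspace defined by $(K_s,W_s)$. Then $V_W=\bigoplus V_se^{i\lambda_st}$. Put $D(\zeta)=\zeta^n+\sum a_k\zeta^k$. By Theorem 4.2, \eqref{wr} says that $D(\lambda_s)$ annihilates $V_s$ and $D(\bar\lambda_s)$ annihilates $V_s^\perp$.

Let $\omega(\zeta)=\prod_s(\zeta-\bar\lambda_s)$. Then $D=\omega\phi$ is a monic polynomial of degree $n$, and we check that it is a solution. For $f\in V_s$ and $\xi=fe^{i\lambda_st}$ we have $(\lambda_s-Z^\dagger)\xi=bf$. Hence $\phi(\lambda_s)\star f=f-c\,\Pi\star\xi=0$. The residue of $\psi$ at $\lambda_s$ has range in $V_s$. Its adjoint is the residue of $\phi$ at $\bar\lambda_s$, which therefore annihilates $V_s^\perp$.

Let $\widetilde D$ be the difference of two solutions. The rational function $\widetilde D\star\psi/\omega$ vanishes at infinity and has at most simple poles. Its residue at $\lambda_s$ vanishes by the range property just noted. Its residue at $\bar\lambda_s$ vanishes because $\psi(\bar\lambda_s)=\phi(\lambda_s)^\dagger$ has range in $V_s^\perp$. So the function is zero, and $\widetilde D=0$. $\square$

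\section{Soliton Walls of the NC ASDYM equation}

\subsection{One-Soliton Solutions}

Let $X,Y$ be real affine functions on $\R^4$, and put $\delta=\frac12\vartheta^{\mu\nu}\partial_\mu X\partial_\nu Y$. We write $\sigma_1,\sigma_3$ for Pauli matrices.

\head{Lemma 5.1}
The projector onto the closure of $\{(e^{X+iY}\star f,f):f\in\T\}$ is
\begin{equation}\label{wall}
P=u\star P_0(X)\star u^\dagger=\frac12\begin{pmatrix}1+\tanh(X+\delta)&e^{iY}\sech X\\ e^{-iY}\sech X&1-\tanh(X-\delta)\end{pmatrix},
\end{equation}
where $u=e^{iY\sigma_3/2}$ and $P_0=\frac12(1+\sigma_3\tanh X+\sigma_1\sech X)$. For $\Phi=\eta P$ with $\eta$ constant, \eqref{density} equals
\begin{equation}\label{rho}
\begin{aligned}
\mathcal L&=\tfrac12\rho(X+\delta)+\tfrac12\rho(X-\delta),\\
\rho(X)&=-2\eta^2(X_\tz Y_\ty-X_\ty Y_\tz)^2\,(2\sech^2X-3\sech^4X).
\end{aligned}
\end{equation}

\pf The plane-wave case of \eqref{exp} gives
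\[
e^{\pm iY/2}\star h(X)\star e^{\pm iY/2}=e^{\pm iY}h(X),\qquad e^{\pm iY/2}\star h(X)\star e^{\mp iY/2}=h(X\pm\delta).
\]
This proves the second equality in \eqref{wall}. By Theorem 4.2, the given subspace and its orthogonal complement are the closures of the sets of vectors $u\star(e^X\star g,g)$ and $u\star(g,-e^X\star g)$, with $g\in\T$. Left multiplication by $h(X)$ is the function $h$ of the self-adjoint operator $X\star$. Since $P_0$ fixes $(e^X,1)$ and annihilates $(1,-e^X)$, $P$ is the required projector.

Each second derivative of $P$ has the form $u\star B(X)\star u^\dagger$, where $B$ is traceless and independent of $\vartheta$. The anticommutator of two traceless $2\times2$ matrices is scalar. So $\mathcal L=\Tr(u\star\frac12\rho(X)\star u^\dagger)$, where $\rho$ is the density at $\vartheta=0$. This gives the first line of \eqref{rho}. At $\vartheta=0$,
\[
\rho=4\eta^2(X_\tz Y_\ty-X_\ty Y_\tz)^2\Tr(P_{XX}P_{YY}-P_{XY}^2),
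\]
and the trace equals $-\frac14(\sech^2X)''$. $\square$

\vspace{3mm}
The profile $\rho$ is that of \cite{GHHN,HH1}, and the splitting by $\pm\delta$ is the analogue of the one found in \cite{Bieling}. The local density is not invariant under star gauge transformations. Conjugation by $u$ removes the splitting, and a transformation of this kind is used in \cite{GHHN}. Note also that at $X=0$ the power series of \eqref{wall} in $\vartheta$ diverges for $|\delta|>\pi/2$.

\subsection{Multi-Soliton Solutions and Resonances}

We return to Theorem 4.5, in either signature. Assume that $Z$ and $K$ are diagonal in a basis $e_1,\dots,e_d$ of $E$, which need not be orthogonal, with $Ke_p=(k_p\cdot x)e_p$. Let $\Delta_I$ be the Pl\"ucker coordinates of $W$ in this basis. Define
\[
\M=\{I:\Delta_I\neq0\},\qquad X_I(x)=\re\sum_{p\in I}k_p\cdot x,\qquad
\mathcal P=\mathrm{conv}\{X_I:I\in\M\}\subset(\R^4)^* .
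\]
For a proper face $\Gamma$ of the polytope $\mathcal P$, put $\M_\Gamma=\{I\in\M:X_I\in\Gamma\}$ and
\[
g_\Gamma(x)=\max_{I\in\M_\Gamma}X_I(x)-\max_{I\in\M\setminus\M_\Gamma}X_I(x).
\]
This gap grows linearly along every direction $v$ in the relative interior of the normal cone of $\Gamma$. For such $v$, let $W_\Gamma=\lim_{t\to\infty}\mathrm{diag}(e^{t\re k_p\cdot v})W$. It is a $Z$-invariant subspace. Its Pl\"ucker coordinates are $\Delta_I$ for $I\in\M_\Gamma$ and zero otherwise.

\head{Theorem 5.2}
For every real $\vartheta$, every proper face $\Gamma$ and all $x\in\R^4$,
\begin{equation}\label{asym}
|\partial^\alpha\Pi_W(x)-\partial^\alpha\Pi_{W_\Gamma}(x)|\le C_\alpha e^{-\kappa g_\Gamma(x)} .
\end{equation}
The same estimate holds for $J$, $A_\mu$, $F_{\mu\nu}$ and $\mathcal L$.

\pf The Pl\"ucker coordinates of $e^{K(x)}W$ have moduli $|\Delta_I|e^{X_I(x)}$. Those of $e^{K(x)}W_\Gamma$ are obtained by deleting the entries outside $\M_\Gamma$, whose relative size is at most $Ce^{-g_\Gamma(x)}$. The Pl\"ucker map is a smooth embedding of a compact manifold, so the distance between the two subspaces is at most $Ce^{-g_\Gamma(x)}$. Now apply Theorem 4.3. The fields $J$, $A_\mu$, $F_{\mu\nu}$ are affine in $\Pi$ and its derivatives, and $\mathcal L$ is covered by the statement on products. $\square$

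\vspace{3mm}
We next identify the limits. Call $\{p,q\}$ an \emph{exchange pair} if it is the symmetric difference of two members of $\M$. We impose the genericity condition
\begin{itemize}
\item[(G)] the covectors $\re(k_p-k_q)$ of the exchange pairs are nonzero and pairwise non-proportional.
\end{itemize}
It permits resonance. For example, $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ may all be exchange pairs.

\head{Theorem 5.3}
Assume (G).

(i) If $\Gamma$ is a vertex, then $\Pi_{W_\Gamma}$ is constant.

(ii) If $\Gamma$ is an edge, then $\M_\Gamma=\{I_0\cup\{p\},I_0\cup\{q\}\}$ and
\[
W_\Gamma=U\oplus\C(w_pe_p+w_qe_q),\qquad U=\mathrm{span}\{e_j:j\in I_0\},\qquad w_pw_q\ne0 .
\]
The function $\Pi_{W_\Gamma}$ depends only on $e^{(k_p-k_q)\cdot x}$. It tends exponentially to constants as $\re(k_p-k_q)\cdot x\to\pm\infty$, so it is a single wall, periodic in $\im(k_p-k_q)\cdot x$.

(iii) In (ii), let $\hat e_p,\hat e_q$ be the components of $e_p,e_q$ orthogonal to $U$, and suppose $\hat e_p\perp\hat e_q$. Then $\Pi_{W_\Gamma}$ is the constant projector onto $U$ plus the matrix \eqref{wall} in the normalized basis $\hat e_p,\hat e_q$, with
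\begin{equation}\label{phase}
X+iY=(k_p-k_q)\cdot x+\log\frac{w_p}{w_q}-\frac i2k_p\cdot\vartheta k_q+\log\frac{\|\hat e_p\|}{\|\hat e_q\|}.
\end{equation}
Its density is \eqref{rho} with $\eta=\lambda-\lambda'$. Here $\lambda$ is the common eigenvalue of $Z$ on $e_p$ and $e_q$, and $\lambda'$ is $\bar\lambda$ in case (U) and $-1/\bar\lambda$ in case (E).

\pf The polytope $\mathcal P$ is a linear image of the matroid polytope, which is the convex hull in $\R^d$ of the indicator vectors of the sets in $\M$. By \cite{GGMS}, every edge of the matroid polytope joins two sets that differ by one exchange. The preimage of $\Gamma$ is a face with vertex set $\M_\Gamma$. By (G), this face has no edges if $\Gamma$ is a vertex, and all its edges are parallel if $\Gamma$ is an edge. It is therefore a point or a segment, respectively.

In the first case $W_\Gamma$ is spanned by basis vectors, so $V_{W_\Gamma}=L^2\otimes W_\Gamma$. This proves (i). In the second case $W_\Gamma$ has the stated form, and (ii) follows from \eqref{flow} and Theorem 4.3. Since $W_\Gamma$ is $Z$-invariant, $e_p$ and $e_q$ have the same eigenvalue.

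For (iii), $V_{W_\Gamma}$ is the orthogonal sum of $L^2\otimes U$ and the closure of the set of vectors
\[
w_p\hat e_p\,e^{k_p\cdot x}\star f+w_q\hat e_q\,e^{k_q\cdot x}\star f\qquad(f\in\T).
\]
Replace $f$ by $e^{-k_q\cdot x}\star f/(w_q\|\hat e_q\|)$. Lemma 5.1 then applies with \eqref{phase}. The matrix $Z$ acts as $\lambda$ on the quotient $(U+\C e_p+\C e_q)/U$. Hence the compression of $bc=Z-Z'$ to $\mathrm{span}\{\hat e_p,\hat e_q\}$ is $\lambda-\lambda'$. Moving the constant matrix $c$ around the trace in \eqref{density} gives \eqref{rho}. $\square$

\vspace{3mm}
Thus the solution approaches a vacuum in each four-dimensional cone of the normal fan of $\mathcal P$. It approaches a single wall along each three-dimensional cone. The higher faces of $\mathcal P$ give the junctions, and a triangle gives a resonant Y-junction.

Every $W\in\mathrm{Gr}(r,\C^d)$ and every choice of the covectors $\re k_p$ occur, in both signatures. To see this, take $Z=\lambda$ scalar with $\im\lambda>0$, $N=d$, and $M_1,M_2$ diagonal in an orthonormal basis. Since $\lambda\neq\lambda'$, the map from the $p$-th entries of $M_1,M_2$ to $\re k_p$ is a real isomorphism $\C^2\to\R^4$. No positivity of the $\Delta_I$ is needed. For example, $W=\C(e_1+e_2+e_3)$ gives a smooth Y-junction for every $\vartheta$, with gauge group $U(3)$ in case (U).

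\head{Corollary 5.4}
Consider the $U(N)$ solution of Theorem 4.6 with diagonal $K_s$, and assume (G). Every asymptotic wall belongs to one pole $\lambda_s$ and two colours $j\neq j'$, and has the form \eqref{wall}. The other poles shift its phase $X$ by
\begin{equation}\label{shift}
\sum_{l\neq s}\epsilon_l\log\left|\frac{\lambda_s-\lambda_l}{\lambda_s-\bar\lambda_l}\right|,\qquad
\epsilon_l=\mathbf 1_{I_0}(j,l)-\mathbf 1_{I_0}(j',l)\in\{0,\pm1\},
\end{equation}
which is independent of $\vartheta$.

\pf Let $e_{j,l}$ be $e^{i\lambda_lt}$ times the $j$-th unit vector of $\C^N$. Vectors of different colours are orthogonal, so Theorem 5.3(iii) applies. Within one colour the Gram matrix is $i/(\lambda_{l'}-\bar\lambda_l)$. The number $\|\hat e_{j,s}\|^2$ is a ratio of two of its principal minors. Cauchy's determinant formula gives
\[
\|\hat e_{j,s}\|^2=\frac1{2\im\lambda_s}\prod_{l:\,(j,l)\in I_0}\left|\frac{\lambda_s-\lambda_l}{\lambda_s-\bar\lambda_l}\right|^2 .
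\]
Insert this in \eqref{phase}, whose other terms involve only the $s$-th seed. $\square$

\vspace{3mm}
For $N=2$ and non-coordinate lines $W_s$, this gives $n$ intersecting walls with $\epsilon_l=\pm1$, as in the commutative analysis of \cite{HH2}. This proves, in split signature, the scattering picture proposed in \cite{GHHN}.

In case (E), take $E=\C^2\otimes\C^n$ with any product metric, $Z=1\otimes\mathrm{diag}(\lambda_s)$, diagonal $K$, and one non-coordinate line in each eigenspace of $Z$. Theorems 4.5(ii) and 5.3 then give $n$ regular intersecting walls with distinct spectral parameters, for $N=2n$. The Euclidean solutions of \cite[section 5.2]{GHHN} have $N=2$, and for them the analogue of Theorem 4.6 is false.

Up to constant right factors, their seeds are the $\theta_s$ of \eqref{seeds}, with $K_s=(k_s\cdot x)\sigma_3$ and non-coordinate lines $W_s$. Their eigenvalue matrices are $\Lambda_s=\lambda_s(2Q_s-1)$ with $|\lambda_s|=1$.

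\head{Proposition 5.5}
For these seeds let $n=2$ and $\lambda_1^2\neq\lambda_2^2$, and let $\re k_1,\re k_2$ be linearly independent. Then \eqref{wr} has no solution in $\B$, for any $\vartheta$.

\pf Put $\Sigma_s=2\Pi_{W_s}-1$. By Theorem 4.2, \eqref{wr} reads $a_0+\lambda_sa_1\star\Sigma_s+\lambda_s^2=0$. Subtracting the two equations shows that $\lambda_1\Sigma_1-\lambda_2\Sigma_2$ has a left inverse in $\B$.

Translate by vectors $v$ with $\re k_1\cdot v=0$ and $\re k_2\cdot v\to+\infty$. Then $\Sigma_2\to\sigma_3$ locally uniformly. Along a subsequence, $\Sigma_1$ converges to $2P-1$ with $P$ of the form \eqref{wall}, and the left inverses converge by the Arzel\`a-Ascoli theorem. Use Proposition 3.1(ii) and conjugate by $u$. We find that
\[
B(X)=(\lambda_1\tanh X-\lambda_2)\sigma_3+\lambda_1\sech X\,\sigma_1
\]
has a left inverse in $\B$. But $\det B(X)=2\lambda_1\lambda_2\big(\tanh X-\re(\lambda_1\bar\lambda_2)\big)$ has a real zero. The spectrum of $X\star$ is $\R$, because translations shift this operator by arbitrary real constants. So $L_{B(X)}$ is not bounded below, a contradiction. $\square$

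\section{Conclusion and Discussion}

We have constructed bounded analytic multi-soliton solutions of the NC ASDYM equations for every real $\vartheta$, with any number and order of poles. In split signature they give the unique bounded meaning of the unitary quasi-Wronskians. The formal Moyal solutions are their asymptotic expansions. For diagonalizable data we have determined the web of walls, including resonances, with exponential error bounds. Formula \eqref{flow} explains why the web is the commutative one: $\vartheta$ changes the function $\mathcal F_\vartheta$, but not the flow on the Grassmannian.

The method uses two assumptions. First, the seed has the form $e^KW$ with commuting coefficients. This excludes seeds in which more exponentials than colours share one simple pole, such as the $SU(2)$ Y-solitons of \cite{McL}; solutions of that kind can have point singularities at $\vartheta=0$. Second, the two parts of \eqref{theta} are orthogonal for a positive definite metric. General $GL(N)$ data are not covered, and Proposition 5.5 shows that some restriction is necessary.

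Two questions remain open here. We do not know whether noncommutativity removes the point singularities just mentioned. We have also not determined the optimal exponent $\kappa$ in Theorem 4.3, which governs the decay of the interaction between walls at large $\vartheta$.

\begin{thebibliography}{99}
\bibitem{Bieling} S.~Bieling, Interaction of noncommutative plane waves in 2+1 dimensions, hep-th/0203269.
\bibitem{Brodskii} M.~S.~Brodskii, {\it Triangular and Jordan Representations of Linear Operators} (AMS, 1971).
\bibitem{Cordes} H.~O.~Cordes, On pseudodifferential operators and smoothness of special Lie group representations, Manuscripta Math. 28 (1979) 51.
\bibitem{EINOS} M.~Eto, Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai, Webs of walls, hep-th/0506135; Non-Abelian webs of walls, hep-th/0508241.
\bibitem{GGMS} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson and V.~V.~Serganova, Combinatorial geometries, convex polyhedra, and Schubert cells, Adv. Math. 63 (1987) 301.
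\bibitem{GHHN} C.~R.~Gilson, M.~Hamanaka, S.-C.~Huang and J.~J.~C.~Nimmo, Soliton solutions of noncommutative anti-self-dual Yang-Mills equations, arXiv:2004.01718.
\bibitem{HH1} M.~Hamanaka and S.-C.~Huang, New soliton solutions of anti-self-dual Yang-Mills equations, arXiv:2004.09248.
\bibitem{HH2} M.~Hamanaka and S.-C.~Huang, Multi-soliton dynamics of anti-self-dual gauge fields, arXiv:2106.01353.
\bibitem{HHK} M.~Hamanaka, S.-C.~Huang and H.~Kanno, Solitons in open N=2 string theory, arXiv:2212.11800.
\bibitem{Hormander} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators III} (Springer, 1985), sections 18.5--18.6.
\bibitem{Huang} S.-C.~Huang, Asymptotic equivalence between quasi-Grammian and quasi-Wronskian $N$-soliton solutions of the anti-self-dual Yang-Mills equation, arXiv:2607.17749.
\bibitem{Kodama} Y.~Kodama, {\it KP Solitons and the Grassmannians} (Springer, 2017).
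\bibitem{LP} O.~Lechtenfeld and A.~D.~Popov, Noncommutative multi-solitons in 2+1 dimensions, hep-th/0106213.
\bibitem{Li1} S.~Li, On equivalence between solution structures of the anti-self-dual Yang-Mills equations, arXiv:2610.14469.
\bibitem{Li2} S.~Li, Darboux transformation for the ASDYM equations: Solitons and instantons, arXiv:2611.30433.
\bibitem{LHHZ} S.~Li, M.~Hamanaka, S.-C.~Huang and D.-J.~Zhang, Soliton resonances in four dimensional Wess-Zumino-Witten model, arXiv:2501.08250.
\bibitem{McL} T.~McLoughlin, Classical solitons in anti-self-dual Yang-Mills theory, arXiv:2610.27074.
\bibitem{MM} S.~T.~Melo and M.~I.~Merklen, On a conjectured noncommutative Beals-Cordes-type characterization, Proc. Amer. Math. Soc. 130 (2002) 1997.
\bibitem{NGO} J.~J.~C.~Nimmo, C.~R.~Gilson and Y.~Ohta, Applications of Darboux transformations to the self-dual Yang-Mills equations, Theor. Math. Phys. 122 (2000) 239.
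\bibitem{Rieffel} M.~A.~Rieffel, Deformation quantization for actions of $\R^d$, Mem. Amer. Math. Soc. 106 (1993), no.~506.
\bibitem{Ward} R.~S.~Ward, Soliton solutions in an integrable chiral model in 2+1 dimensions, J. Math. Phys. 29 (1988) 386.
\bibitem{Zworski} M.~Zworski, {\it Semiclassical Analysis} (AMS, 2012), chapters 4 and 8.
\end{thebibliography}

\end{document}
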